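\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\FF{\mathbf{F}}
\def\rmH{\mathrm{H}}
\def\calO{\mathcal{O}}
\def\calG{\mathcal{G}}
\def\calL{\mathcal{L}}
\def\frakm{\mathfrak{m}}
\def\frakg{\mathfrak{g}}
\def\Vb{\overline{V}}
\def\Vt{\widetilde{V}}
\def\Sel{\mathrm{Sel}}
\def\Frob{\mathrm{Frob}}
\def\loc{\mathrm{loc}}
\def\ord{\mathrm{ord}}
\def\ur{\mathrm{ur}}
\def\ac{\mathrm{ac}}
\def\ad{\mathrm{ad}}
\def\tr{\mathrm{tr}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}

\begin{document}

\title[Wronskian periods and Selmer groups of rank two]{Wronskian periods, Gross--Schoen cycles and triple product Selmer groups of rank two}
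\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To three weight two newforms and a common level raising prime we attach three finite sums on a definite quaternion algebra, which we call Wronskian periods. They are the coordinates of the singular residue of the Gross--Schoen class. If one of them is non-zero, we prove under a large image hypothesis that the triple product Selmer group has rank $0$ or $2$. In rank $2$ the Tate--Shafarevich group vanishes and the Wronskian periods are proportional to the regulator of the Selmer group. We also give a counterexample to a reciprocity law stated by H.~Wang, according to which the same residue is the ordinary triple product period.
\end{abstract}

\subjclass[2020]{Primary 11G18, 11R34; Secondary 11F80, 14C25}
\maketitle
\tableofcontents

\section{Introduction}

Let $f_1,f_2,f_3$ be newforms of weight $2$ on $\Gamma_0(N)$. We take $N=N^+N^-$ square-free, with $N^-$ divisible by an odd number of primes. Fix a place $\lambda$, above a prime $l$, of a number field containing their Fourier coefficients. Let $\calO$ be the completed ring of integers, $\varpi$ a uniformizer and $k=\calO/\varpi$. Let $T_i$ be a lattice in the $\lambda$-adic representation of $f_i$, with cyclotomic determinant, and let $(\bar\rho_i,\Vb_i)$ be its reduction. Put
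\[
T=T_1\otimes T_2\otimes T_3(-1),\qquad V=T[1/l],\qquad \Vb=T/\varpi .
\]
According to Bloch and Kato \cite{BK}, the dimension of $\rmH^1_f(\QQ,V)$ should be the order of vanishing of $L(f_1\otimes f_2\otimes f_3,s)$ at $s=2$.

Wang \cite{W} proposed to study this Selmer group by the level raising method of Bertolini--Darmon \cite{BD}. Following him, call a prime $p\nmid Nl$ \emph{admissible} if $l\nmid p^2-1$ and there are signs $\epsilon_i$ with
\[
a_p(f_i)\equiv\epsilon_i(p+1)\pmod\varpi,\qquad \epsilon_1\epsilon_2\epsilon_3=1 .
\]
Let $X$ be the Shimura curve of discriminant $pN^-$ and level $N^+$. The diagonal of $X^3$ gives the Gross--Schoen class $\Theta\in\rmH^1(\QQ,\Vb)$. Its singular residue $\partial_p\Theta$ lies in a space of dimension three. So global duality with $\Theta$ imposes one linear condition on a three-dimensional local group, and the usual Euler system argument gives no bound on the Selmer group.

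In this article we compute $\partial_p\Theta$ and determine what it measures. It is a vector of Wronskians, and it detects Selmer groups of rank \emph{two}. A single prime $p$ with $\partial_p\Theta\ne0$ is enough to bound the whole Selmer group.

\subsection{Main results}
We use the following assumptions.
\begin{enumerate}
\item[(A)] We have $l\ge7$ and $l\nmid N$. The image of each $\bar\rho_i$ contains $\SL_2(\FF_l)$. For every prime $v\mid N$, each $\bar\rho_i$ is ramified at $v$ and $l\nmid v^4-1$.
\item[(B)] In suitable bases, the image of $\bar\rho_1\times\bar\rho_2\times\bar\rho_3$ contains $\SL_2(\FF_l)^3$.
\end{enumerate}
For three pairwise non-isogenous elliptic curves of conductor $N$, both hold for all but finitely many $l$, by Serre's open image theorems. Assumption (A) is in force throughout, and $p$ is a fixed admissible prime.

Let $B$ be the definite quaternion algebra of discriminant $N^-$. Let $X^B$ and $X^B_0(p)$ be its Shimura sets of levels $N^+$ and $pN^+$, with degeneracy maps $\pi_\pm:X_0^B(p)\to X^B$. For a point $z$ of either set, let $w_z$ be half the number of units of the corresponding order. It is prime to $l$. Let $\varphi_i:X^B\to\calO$ be the Jacquet--Langlands transfer of $f_i$, scaled to be non-zero modulo $\varpi$. For a cyclic permutation $(i,j,h)$ of $(1,2,3)$, define a function on $X^B_0(p)$ by
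\[
\omega_i(e)=\det\begin{pmatrix}\varphi_j(\pi_+e)&\varphi_h(\pi_+e)\\ \epsilon_j\varphi_j(\pi_-e)&\epsilon_h\varphi_h(\pi_-e)\end{pmatrix}.
\]
Consider the $k$-valued functions on $X_0^B(p)$ modulo the pull-backs by $\pi_\pm$. In this quotient the Hecke eigenspace of $f_i$ is a line (Proposition \ref{basis}), and we choose a generator $\psi_i$. The \emph{Wronskian periods} are
\[
W_i=\sum_{e\in X_0^B(p)}\frac{\psi_i(e)\,\omega_i(e)}{w_e}\in k,\qquad W=(W_1,W_2,W_3).
\]

Let $\Sel(\Vb)\subset\rmH^1(\QQ,\Vb)$ be the residual Bloch--Kato Selmer group. The choices of $\varphi_i$ and $\psi_i$ identify both the unramified part and the singular quotient of $\rmH^1(\QQ_p,\Vb)$ with $k^3$; see \S\ref{local}. In particular we have a map $\loc_p:\Sel(\Vb)\to k^3$. Our main result is the following.

\begin{thm}\label{main}
Assume \textup{(A)} and \textup{(B)}, and suppose that $W\neq0$.
\begin{enumerate}
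\item The map $\loc_p$ is injective, and $\dim_k\Sel(\Vb)$ is $0$ or $2$.
\item If $\Sel(\Vb)$ has a basis $s,s'$, then $W$ is a non-zero multiple of the cross product
\[
\loc_p(s)\times\loc_p(s').
\]
\item The dimension of $\rmH^1_f(\QQ,V)$ is $0$ or $2$. If it is $2$, then $\rmH^1_f(\QQ,V/T)$ is divisible, that is, the $\lambda$-primary Tate--Shafarevich group is trivial.
\end{enumerate}
\end{thm}

For example, suppose that $W\ne0$ and that some algebraic cycle has non-zero class in $\rmH^1_f(\QQ,V)$. Then there is a second independent class, and no third. The link between $W$ and Galois cohomology is the next formula.

\begin{thm}[Reciprocity law]\label{recip}
Under \textup{(A)} we have $\partial_p\Theta=\pm(W_1,W_2,W_3)$.
\end{thm}

The hypothesis $W\neq0$ can be tested on ordinary triple product periods. Put
\[
I=\sum_{z\in X^B}\frac{\varphi_1(z)\varphi_2(z)\varphi_3(z)}{w_z}.
\]
If $g:X^B_0(p)\to\calO$ is an eigenform, then $I(g)=\sum_e g(e)\omega_1(e)/w_e$ is a trilinear period for the triple $(g,f_2,f_3)$.

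\begin{cor}\label{periods}
Assume \textup{(A)} and \textup{(B)}. Let $g$ be an eigenform on $X_0^B(p)$ with
$g\equiv\epsilon_1\pi_-^*\varphi_1-\pi_+^*\varphi_1\pmod{\varpi^n}$ for some $n\geq1$. Then
\[
I(g)-2\bigl(\epsilon_2a_p(f_2)-\epsilon_3a_p(f_3)\bigr)I
\]
is divisible by $\varpi^n$. If it is not divisible by $\varpi^{n+1}$, the conclusions of Theorem \ref{main} hold. In particular they hold if $L(f_1\otimes f_2\otimes f_3,2)=0$ and $\varpi^{n+1}\nmid I(g)$.
\end{cor}

The proof of Theorem \ref{main} does not produce further classes to fill the singular quotient. We show that $\Theta$ lifts along first order deformations of $\Vb$ that are ramified at Taylor--Wiles primes. The obstruction to lifting, paired with a Selmer class $s$, is computed by Frobenius elements in a two-step nilpotent extension of $\QQ(\bar\rho_1,\bar\rho_2,\bar\rho_3)$. If $s$ and $\Theta$ are independent, the Chebotarev theorem lets us make this obstruction non-zero.

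\subsection{The symmetric cube motive}
The first reciprocity law of \cite{W} states that each of the three coordinates of $\partial_p\Theta$ equals $(p+1)^3\sum_z\varphi_1(z)\varphi_2(z)\varphi_3(z)$. That expression is symmetric in the three forms, whereas $W_1$ is alternating in $f_2$ and $f_3$. The two formulas cannot both be right.

\begin{prop}\label{counter}
If $f_1=f_2=f_3$, then $\Theta=0$. For $N=N^-=11$, $l=7$ and $p=37$, the hypotheses of the first reciprocity law of \cite{W} hold, its left side is zero and its right side is non-zero.
\end{prop}

The proof in \cite{W} of the rank zero theorem for $\mathrm{Sym}^3$ uses the law in exactly this case, so that proof is not valid. This says nothing against the statement of the theorem. We refer only to the April 2020 version of \cite{W}. We make no claim about later versions, or about the variant classes used in \cite{W2}.

\subsection{Earlier work and remaining questions}
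The diagonal cycle and its relation with triple product $L$-functions go back to \cite{GS,GK}. The symmetry behind Proposition \ref{counter} is classical. The restriction of the Ceresa and Gross--Schoen classes to inertia is described in terms of the dual graph by Corey--Ellenberg--Li \cite{CEL} and, for general semistable curves, by Shnidman--Sweeting \cite{SS}. Our Proposition \ref{cup} is a cup product form of that description, with a short direct proof. Theorem \ref{recip} is its translation into quaternionic forms.

Level raising gives Selmer bounds in ranks zero and one in \cite{BD,Liu,LTXZZ}, where the singular quotient has dimension one. Criteria for higher Selmer rank of elliptic curves come from the structure theorem of Kolyvagin \cite{Kol} and from generalized Kato classes \cite{CH}. Theorem \ref{main} is a criterion of this kind for an irreducible representation of dimension eight, and it needs no ordinarity assumption. Our obstruction pairing is a Bockstein pairing of the type studied in \cite{NekS}. The use of a pair of auxiliary primes is reminiscent of \cite{KLR}.

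We fall short of the Bloch--Kato conjecture. We do not prove that the value $L(f_1\otimes f_2\otimes f_3,2)$ decides between the ranks $0$ and $2$, so the rank zero conjecture of \cite{W} is not proved here. We expect that $W\neq0$ whenever the local root numbers select $B$, $\dim\Sel(\Vb)=2$ and $\loc_p$ is injective. We do not prove this converse. The condition $W\ne0$ is a finite computation for each triple, but we give no numerical example of it.

\subsection{Notations and conventions}
Cohomology of varieties is \'etale. For a field $K$ we write $K^{\ac}$ for a separable closure and $G_K$ for the Galois group, and we put $G_v=G_{\QQ_v}$. Frobenius elements are arithmetic. The cyclotomic character is $\chi$ and has Hodge--Tate weight $1$. We fix a primitive $l$-th root of unity $\zeta$. For $v\ne l$, we let $\tau_v$ be an element of inertia with tame character $\zeta$. We write $\frakm_i$ for the maximal ideal attached to $f_i$ in the algebra of Hecke operators $T_r$, with $r$ prime to $l$ and to the level.

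\section{Cup products on Mumford curves}

Let $K$ be the completion of the maximal unramified extension of $\QQ_p$. In this section we trivialize Tate twists by $\zeta$, and we write $\{u\}$ for the Kummer class of a unit $u$.

Let $C/K$ be a smooth projective geometrically connected curve with a semistable model whose components are projective lines. Suppose that the dual graph $\calG$ is bipartite, so that an edge $e$ joins a vertex $e_+$ of the first kind to a vertex $e_-$ of the second. Suppose also that the node $e$ has local equation $xy=p^{w_e}$ with $l\nmid w_e$.

The analytic curve is the union of the tubes $U_+$ and $U_-$ of the components of the two kinds. Their intersection is a disjoint union of open annuli
\[
A_e=\{0<\ord\, x_e<w_e\},
\]
where the end $\ord\,x_e\to0$ abuts on $e_+$. Algebraic and analytic \'etale cohomology agree \cite{Ber}. So there are Mayer--Vietoris maps
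\[
\beta:\bigoplus_e\rmH^j(A_e,k)\longrightarrow\rmH^{j+1}(C,k),\qquad \beta(a)\cup b=\beta(a\cup b).
\]
For $j=0$ this gives an embedding $\rmH^1(\calG,k)\subset\rmH^1(C,k)$. As the components are rational, we have the usual exact sequence
\begin{equation}\label{toric}
0\to\rmH^1(\calG,k)\to\rmH^1(C_{K^{\ac}},k)\to\bigoplus_e\rmH^1(A_{e,K^{\ac}},k).
\end{equation}

A class $\eta\in\rmH^1(C,\FF_l)$ is generically of the form $\{u\}$ for a rational function $u$. Let $F_\eta(z)$ be the order of $u$ along the component $z$, taken modulo $l$. We extend $\eta\mapsto F_\eta$ linearly to $k$-coefficients. Let
\[
\tr:\rmH^3(C,k)=\rmH^1(K,\rmH^2(C_{K^{\ac}},k))\xrightarrow{\ \sim\ }k
\]
be normalized by $\tr(c_1(\mathcal M)\cup\{p\})=\deg\mathcal M$ for line bundles $\mathcal M$.

\begin{proposition}\label{cup}
For $\psi\in\rmH^1(\calG,k)$ and $\eta,\eta'\in\rmH^1(C,k)$ we have, with a universal sign,
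\[
\tr(\psi\cup\eta\cup\eta')=\pm\sum_e\frac{\psi(e)}{w_e}\bigl(F_\eta(e_+)F_{\eta'}(e_-)-F_{\eta'}(e_+)F_\eta(e_-)\bigr).
\]
Moreover $F_\eta$ is harmonic: for each vertex $z$, the sum of $(F_\eta(e_-)-F_\eta(e_+))/w_e$ over the edges through $z$ is zero.
\end{proposition}

\begin{proof}
The annulus $A_e$ has trivial Picard group, and its units modulo $l$-th powers are freely generated by $x_e$ and $p$. So $\eta|_{A_e}=a_e\{x_e\}+b_e\{p\}$. Restrict to thin annuli near the two ends, on which the rational functions representing $\eta$ are units. This gives
\[
F_\eta(e_+)=b_e,\qquad F_\eta(e_-)=b_e+a_ew_e.
\]
Define $a'_e,b'_e$ in the same way for $\eta'$. Since $l$ is odd,
\[
(\eta\cup\eta')|_{A_e}=(a_eb'_e-a'_eb_e)\,\{x_e\}\cup\{p\}.
\]
Up to a universal sign, $\beta\{x_e\}$ is the Chern class of the line bundle obtained by gluing the trivial bundles on $U_\pm$ by $x_e$ on $A_e$ and by $1$ on the other annuli. This bundle has degree $\pm1$, with a sign independent of $e$. The formula follows from the compatibility of $\beta$ with cup products.

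For the last assertion, take $\eta'=\{p\}$, and take for $\psi$ the coboundary of the characteristic function of $z$. The class of this $\psi$ is zero.
\end{proof}

\section{Arithmetic level raising for Shimura curves}

\subsection{Multiplicity one}
Put $M_i=\rmH^1(X_{\QQ^{\ac}},\calO(1))_{\frakm_i}$. It is non-zero by Ribet's level raising theorem. Let $\mu_i$ be the unramified character of $G_p$ with $\mu_i(\Frob_p)=\epsilon_i$. Let $R_i$ be the universal ring for deformations of $\bar\rho_i$ which
\begin{itemize}
\item have determinant $\chi$ and are unramified outside $Nlp$;
\item are flat at $l$;
\item are extensions of $\mu_i$ by $\mu_i\chi$ on $G_p$.
\end{itemize}
No condition is needed at $v\mid N$. Indeed, by (A), the inertia invariants of $\ad^0\Vb_i$ and $\ad^0\Vb_i(1)$ are $k(1)$ and $k(2)$. Hence $\rmH^*(\QQ_v,\ad^0\Vb_i)=0$, and the only local deformation is the Steinberg one. We use the following known result.

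\begin{theorem}\label{RT}
The ring $R_i$ is the Hecke algebra acting on $M_i$. The module $M_i$ is free of rank two over $R_i$ and is isomorphic to the universal deformation. The space of $k$-valued functions on $X^B$ killed by $\frakm_i$ is spanned by $\varphi_i$.
\end{theorem}

This is the minimal case of the Taylor--Wiles method, in the form given by Diamond \cite{Dia}. All the local deformation problems are smooth, the one at $p$ because $l\nmid p^2-1$. For the quaternionic statements see \cite{Man} and \cite{BKM}. The multiplicity in \cite{Man} is $2^a$, where $a$ counts the primes of the discriminant at which $\bar\rho_i$ is unramified with scalar Frobenius. Here $a=0$.

We identify $\Vb_i$ with $M_i/\frakm_iM_i$. By Poincar\'e duality its dual is $H_i=\rmH^1(X_{\QQ^{\ac}},k)[\frakm_i]$.

\subsection{Cerednik--Drinfeld uniformization}
The curve $X_K$ is of the type considered in \S2; see \cite[\S4]{Rib}. Its vertices form two copies of $X^B$ and its edges form $X_0^B(p)$. We have $e_\pm=\pi_\pm e$, and the thickness of $e$ is the number $w_e$ of the introduction. The components and nodes are defined over $\FF_{p^2}$. The uniformization is functorial in the level away from $p$. Therefore the maps $\rmH^1(\calG,k)\to\rmH^1(X_K,k)$ and $\eta\mapsto F_\eta$ commute with the Hecke operators.

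The group $\rmH^1(K,k)$ is Eisenstein and inertia acts trivially on $H_i$. So the Hochschild--Serre sequence gives
\begin{equation}\label{lift}
H_i=\rmH^1(X_K,k)[\frakm_i].
\end{equation}

\begin{proposition}\label{basis}
The space $\rmH^1(\calG,k)[\frakm_i]$ is a line $k\psi_i$, and $\Frob_p$ acts on it by $\epsilon_i$. There is a unique $\eta_i\in H_i$ with $\Frob_p\eta_i=\epsilon_ip^{-1}\eta_i$ and
\[
F_{\eta_i}(e_+)=\varphi_i(\pi_+e),\qquad F_{\eta_i}(e_-)=\epsilon_i\varphi_i(\pi_-e).
\]
The classes $\psi_i,\eta_i$ form a basis of $H_i$.
\end{proposition}

\begin{proof}
The eigenvalues of $\Frob_p$ on $H_i$ are $\epsilon_i$ and $\epsilon_ip^{-1}$. Its square acts by $1$ on the first term of \eqref{toric} and by $p^{-2}\neq1$ on the last. So the $\epsilon_i$-eigenline is $H_i\cap\rmH^1(\calG,k)$. A generator $\eta$ of the other eigenline is non-zero on some geometric annulus, and therefore $F_\eta\ne0$.

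By \eqref{lift} and Theorem \ref{RT}, the function $F_\eta$ equals $c_\pm\varphi_i$ on the two copies of $X^B$, for constants $c_\pm$. Harmonicity reads $a_p(f_i)c_-=(p+1)c_+$, that is $c_-=\epsilon_ic_+$. We rescale $\eta$ so that $c_+=1$.
\end{proof}

\subsection{Taylor--Wiles level}\label{TW}
Let $i\in\{1,2\}$. Let $Q$ be a finite set of primes $q\nmid Np$ with $q\equiv1\pmod l$, such that $\bar\rho_i(\Frob_q)$ has eigenvalues $2$ and $1/2$. Put $\Delta=\prod_{q\in Q}(\ZZ/q)^\times\otimes\ZZ_l$.

Let $X_0(Q)$ be the curve with Iwahori level at the primes of $Q$. Let $X_1(Q)$ be its cover defined by the kernel of the map $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto a/d\in\Delta$. This cover is \'etale with group $\Delta$, because all stabilizers have order prime to $l$. Write $\delta_{q,1},\delta_{q,2}$ for the two degeneracy maps at $q$.

Define $R_{i,Q}$ like $R_i$, but allowing ramification at $Q$. At $q\in Q$ the universal deformation is a sum of two characters. The one lifting the eigenvalue $2$ makes $R_{i,Q}$ an $\calO[\Delta]$-algebra, and $R_{i,Q}\otimes_{\calO[\Delta]}\calO=R_i$. We recall the standard properties of Taylor--Wiles modules; see \cite{DDT,Dia,Man}.
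\begin{enumerate}
\item The module $\rmH^1(X_1(Q)_{\QQ^{\ac}},\calO(1))_{\frakm_i}$ is free over $\calO[\Delta]$. Push-forward identifies its $\Delta$-coinvariants with the corresponding module for $X_0(Q)$.
\item The operators $U_q$ cut out a direct summand $M_{i,Q}$. It has the form $\rho^{\mathrm{univ}}\otimes_{R_{i,Q}}P$ for an $R_{i,Q}$-module $P$, and the two actions of $\Delta$ on it agree.
\item The map $\prod_{q}(\delta_{q,1*}-\gamma_{i,q}\delta_{q,2*})$ induces an isomorphism $(M_{i,Q})_\Delta\cong M_i$ and kills the complementary summand. Here $\gamma_{i,q}\in R_i$ reduces to $2$ or to $1/2$.
\end{enumerate}

\begin{lemma}\label{univ}
The module $M_{i,Q}$ is isomorphic to the universal deformation over $R_{i,Q}$.
\end{lemma}

\begin{proof}
By (3) and Theorem \ref{RT}, $P_\Delta$ is free of rank one over $R_i$. Nakayama's lemma gives a surjection $R_{i,Q}\to P$ which is an isomorphism on $\Delta$-coinvariants. As $P$ is flat over $\calO[\Delta]$, the kernel has zero coinvariants. Hence the kernel is zero.
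\end{proof}

\section{Diagonal cycle classes on triple products of Shimura curves}

\subsection{Local conditions}\label{local}
The determinants give a perfect alternating pairing $\langle\ ,\ \rangle:\Vb\times\Vb\to k(1)$. The resulting Tate pairing on $\rmH^1(\QQ_v,\Vb)$ is symmetric. We define subspaces $\calL_v\subset\rmH^1(\QQ_v,\Vb)$, each equal to its own annihilator.

For $v\nmid Nl$, let $\calL_v$ be the unramified subspace.

For $v\mid N$, the monodromy on $\Vb$ has Jordan blocks of sizes $4,2,2$. Frobenius acts on the inertia invariants with eigenvalues among $\pm v^2,\pm v$, and by (A) none of these is $1$. Duality and the Euler characteristic formula give $\rmH^1(\QQ_v,\Vb)=0$. We put $\calL_v=0$.

Let $\calL_l$ be the image of $\rmH^1_f(\QQ_l,T)$. It is its own annihilator by \cite[Proposition 3.8]{BK}. The Hodge--Tate weights lie in $[-1,2]$, an interval of length at most $l-2$. So Fontaine--Laffaille theory \cite{FL}, \cite[\S4]{BK} describes $\calL_l$ as follows: it consists of the extensions of $k$ by $\Vb$ that are subquotients of lattices in crystalline representations with weights in $[-1,2]$.

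At $p$ we need a second condition. As a $G_p$-module,
\[
\Vb=k(2)\oplus k(1)^3\oplus k^3\oplus k(-1).
\]
Since $l\nmid p^2-1$, the two outer summands have no cohomology, and
\[
\rmH^1(\QQ_p,\Vb)=\rmH^1_{\ord}\oplus\rmH^1_{\ur},\qquad
\rmH^1_{\ord}=\rmH^1(\QQ_p,k(1)^3),\quad \rmH^1_{\ur}=\rmH^1(\QQ_p,k^3)=\calL_p.
\]
Both summands are isotropic of dimension three. Put $\calL^{[p]}_p=\rmH^1_{\ord}$, and $\calL_v^{[p]}=\calL_v$ for $v\ne p$. The conditions $\calL_v$ define $\Sel(\Vb)$, and the conditions $\calL_v^{[p]}$ define a group $\Sel^{[p]}(\Vb)$.

Let $e_i^-,e_i^+$ be the basis of $\Vb_i$ dual to $\psi_i,\eta_i$. Using $\zeta$ for the twist, put
\[
u_1=e_1^-\otimes e_2^+\otimes e_3^+,\qquad u_1'=e_1^+\otimes e_2^-\otimes e_3^-,
\]
and define $u_2,u_3,u'_2,u'_3$ cyclically. The $u_j$ span $k(1)^3$ and the $u'_j$ span $k^3$. For a class $c$, let $\partial_pc\in k^3$ be the coordinates of $c(\tau_p)$ in the basis $u_j$. For an unramified class $s$, let $\loc_p(s)\in k^3$ be the coefficients of the $u'_j$ in $s(\Frob_p)$. The matrix $(\langle u_j,u'_h\rangle)$ is a non-zero scalar. So the Tate pairing of $c$ and $s$ is a fixed non-zero multiple of the dot product $\partial_pc\cdot\loc_p(s)$.

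\subsection{The classes}
Let $Q$ be as in \S\ref{TW}, possibly empty. Consider the smooth projective threefold
\[
Z_Q=\bigl((X_1(Q)\times X_1(Q))/\Delta\bigr)\times X,
\]
where $\Delta$ acts diagonally. It has good reduction outside $Np$ and $Q$. The diagonal of $X_1(Q)$ and the map $\prod_q\delta_{q,1}$ embed $X_0(Q)$ in $Z_Q$. For $Q=\emptyset$ this is the diagonal of $X^3$.

Localize the geometric cohomology of $Z_Q$ at $(\frakm_1,\frakm_2,\frakm_3)$. By the K\"unneth formula and property (1) of \S\ref{TW}, the result is torsion-free and concentrated in degree three. With coefficients $\calO(2)$, it has the direct summand
\[
T_Q=(M_{1,Q}\otimes M_{2,Q})_\Delta\otimes M_3(-1).
\]
A Hecke operator inducing the localization makes the cycle $X_0(Q)$ homologically trivial. The Abel--Jacobi map then gives a class $\Theta_Q\in\rmH^1(\QQ,T_Q)$. By definition, $\Theta$ is the image of $\Theta_\emptyset$ in $\rmH^1(\QQ,\Vb)$. This is the class $\Theta_1^{[p]}$ of \cite{W}.

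\begin{lemma}\label{localprop}
The class $\Theta_Q$ is unramified outside $Nlp$ and $Q$. For every prime $v\notin Q$, every $\calO[G_v]$-linear map $T_Q\to\Vb$ sends $\Theta_Q$ into $\calL_v^{[p]}$. In particular $\Theta\in\Sel^{[p]}(\Vb)$.
\end{lemma}

\begin{proof}
The first assertion follows from good reduction, and it settles the case $v\nmid Nlp$. There is nothing to prove for $v\mid N$. At $l$, the extension defined by $\Theta_Q$ is a lattice in a crystalline representation \cite[Theorem 3.1]{Nek}, with weights in $[-1,2]$. So the description of $\calL_l$ applies.

As a $G_p$-module, $T_Q$ has a filtration with $\calO$-free graded pieces, on which $G_p$ acts by $\chi^2,\chi,1,\chi^{-1}$ from bottom to top. Let $T^0$ be the third piece, and let $T^-$ be the quotient of $T_Q$ by the first two. As $\calO(-1)$ has no cohomology,
\[
\rmH^1(\QQ_p,T^-)=\mathrm{Hom}(G_p,T^0),
\]
and this group is torsion-free.

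On the other hand, our Shimura curves are totally degenerate at $p$. So $T_Q\otimes\QQ_l^{\ac}$ is a sum of twists of tensor products of three special representations. On each summand, Frobenius acts on the inertia invariants with eigenvalues $p^2,p,p$. Each summand is isomorphic to its Tate dual, so $\rmH^1(\QQ_p,T_Q[1/l])=0$. Hence $\Theta_Q$ is torsion at $p$, and it dies in $\rmH^1(\QQ_p,T^-)$.

Every $G_p$-invariant map $T_Q\to k$ factors through $T^-$. Therefore the image of $\Theta_Q$ in $\rmH^1(\QQ_p,\Vb)$ has no component in $\rmH^1_{\ur}$.
\end{proof}

\subsection{The reciprocity law}

\begin{proof}[Proof of Theorem \ref{recip}]
Let $\alpha_i\in H_i$, regarded as classes on $X_K$ by \eqref{lift}. Pair the class of the diagonal in $\rmH^4(X^3_K,k)$ with $\alpha_1\boxtimes\alpha_2\boxtimes\alpha_3$. By the projection formula, the result in $\rmH^7(X_K^3,k)=k$ is $\tr(\alpha_1\cup\alpha_2\cup\alpha_3)$.

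The Hecke operators are self-adjoint, so only the localization of the diagonal class at $(\frakm_1,\frakm_2,\frakm_3)$ contributes. This localization lies in $\rmH^1(K,\rmH^3(X^3_{K^{\ac}},k))$, and it is the restriction of $\Theta_\emptyset$ modulo $\varpi$. The Hochschild--Serre spectral sequence is multiplicative. Thus, with a universal sign,
\[
(\alpha_1\otimes\alpha_2\otimes\alpha_3)\bigl(\Theta(\tau_p)\bigr)=\pm\,\tr(\alpha_1\cup\alpha_2\cup\alpha_3).
\]
A cyclic permutation of three classes of degree one does not change their product. So for $(i,j,h)$ cyclic, the coefficient of $u_i$ in $\Theta(\tau_p)$ is $\pm\tr(\psi_i\cup\eta_j\cup\eta_h)$. By Propositions \ref{cup} and \ref{basis} this is $\pm W_i$, with the same sign for all $i$. The computation also shows that $W_i$ does not depend on the function chosen to represent $\psi_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counter}]
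The diagonal is invariant under the symmetric group $S_3$. Under the K\"unneth isomorphism, $S_3$ acts on $\rmH^1\otimes\rmH^1\otimes\rmH^1$ by the permutation action twisted by the sign. If the three forms are equal, $\Theta$ therefore lies in the direct summand $\rmH^1(\QQ,(\bigwedge^3\Vb_1)(-1))$. This summand is zero because $\dim\Vb_1=2$.

Now let $f$ be the newform of level $11$, and let $l=7$. The representation $\bar\rho_f$ is surjective and ramified at $11$, and $11$ has order $3$ modulo $7$. So (A) holds. The space of cusp forms has dimension one, so the freeness hypothesis of \cite{W} holds too. We have $a_{37}(f)=3\equiv38$ and $37\equiv2\pmod 7$. Hence $p=37$ is admissible, with all $\epsilon_i=1$.

The set $X^B$ has two points, with $w_z=2$ and $w_z=3$, and $\varphi=(2,-3)$. The right side of the law in \cite{W} is $38^3(2^3-3^3)=-38^3\cdot19$, which is prime to $7$. The left side is zero since $\Theta=0$. Inserting the weights $w_z$ replaces $-19$ by $-5$, which is still prime to $7$.
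\end{proof}

\subsection{Deforming the diagonal class}
Write $k[t]$ for the ring of dual numbers, with $t^2=0$.

\begin{proposition}\label{deform}
Let $Q$ be as in \S\ref{TW}, and suppose that $\bar\rho_3(\Frob_q)=-1$ for all $q\in Q$. For $i=1,2$, let $\Vt_i$ be the deformation given by a homomorphism $R_{i,Q}\to k[t]$. Suppose that the two resulting characters $\Delta\to k[t]^\times$ are inverse to each other. Put
\[
\Vt=\Vt_1\otimes_{k[t]}\Vt_2\otimes_k\Vb_3(-1).
\]
Then $\Theta$ lifts to a class $\widetilde\Theta\in\rmH^1(\QQ,\Vt)$ which is unramified outside $Nlp$ and $Q$. For $v\notin Q$, every $k[G_v]$-linear map $\Vt\to\Vb$ sends $\widetilde\Theta$ into $\calL_v^{[p]}$.
\end{proposition}

\begin{proof}
Lemma \ref{univ} gives surjections $M_{i,Q}\to\Vt_i$. After scaling, they reduce modulo $t$ to the maps $M_{i,Q}\to M_i\to\Vb_i$ of \S\ref{TW}(3). Their tensor product is $\Delta$-invariant by hypothesis, so it defines a map $T_Q\to\Vt$. The image $\Theta'$ of $\Theta_Q$ has the stated local properties by Lemma \ref{localprop}. It remains to show that $\Theta'$ reduces to a non-zero multiple of $\Theta$.

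The reduction is computed by pushing the cycle to $X_0(Q)^2\times X$, and then applying the maps of \S\ref{TW}(3) to the first two factors. We remove the primes of $Q$ one at a time. Let $Y$ be the curve without level at $q$, and let $D$ be the diagonal of $Y^3$. Put $D_{abc}=(\delta_{q,a},\delta_{q,b},\delta_{q,c})_*[Y_0(q)]$. The correspondence $T_q$ is symmetric, so
\[
D_{111}=(q+1)D,\quad D_{211}=(T_q,1,1)D,\quad D_{121}=(1,T_q,1)D,\quad D_{221}=(1,1,T_q)D.
\]
Let $\gamma_i\in\{2,1/2\}$ be the reduction of $\gamma_{i,q}$. In $k$ we have $q=1$, $a_q(f_i)=\gamma_i+\gamma_i^{-1}$ for $i=1,2$, and $a_q(f_3)=-2$. So the prime $q$ contributes the factor
\[
(q+1)-\gamma_1a_q(f_1)-\gamma_2a_q(f_2)+\gamma_1\gamma_2a_q(f_3)=-(\gamma_1+\gamma_2)^2.
\]
Here $\gamma_1+\gamma_2\in\{4,5/2,1\}$, which is non-zero because $l\ge7$. We obtain $\widetilde\Theta$ by dividing $\Theta'$ by the product of these factors.
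\end{proof}

\section{Selmer groups of the triple product motive}

In this section we assume (B) as well.

\subsection{The level raised Selmer group}

\begin{proposition}\label{key}
If $\Theta\neq0$, then $\Sel^{[p]}(\Vb)=k\Theta$.
\end{proposition}

\begin{proof}
Suppose that $s\in\Sel^{[p]}(\Vb)$ is linearly independent of $\Theta$. Let $L$ be the field cut out by the three $\bar\rho_i$. It contains $\zeta$. Put
\[
\frakg=\ad^0\Vb_1\oplus\ad^0\Vb_2\subset\mathrm{End}(\Vb),
\]
and define an equivariant bilinear map
\[
\nu:\Vb\times\Vb\to\frakg^*(1),\qquad \nu(a,b)(x)=\langle xa,b\rangle .
\]
By (B) there is $\sigma\in G_\QQ$ with $\bar\rho_1(\sigma)=\bar\rho_2(\sigma)=\mathrm{diag}(2,1/2)$ and $\bar\rho_3(\sigma)=-1$. It fixes $\zeta$, and it fixes the non-zero element
\[
H=(\mathrm{diag}(1,-1),\mathrm{diag}(-1,1))\in\frakg .
\]
The eigenvalues of $\sigma$ on $\Vb$ are $-4$, $-1$ and $-1/4$, so $\sigma-1$ is invertible. We may therefore represent our two classes by cocycles, again written $\Theta$ and $s$, with
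\begin{equation}\label{normal}
\Theta(\sigma)=s(\sigma)=0 .
\end{equation}

\medskip\noindent\emph{Step 1: the cocycle $\nu(\Theta\cup s)$ is a coboundary.}
The group $\rmH^2(\QQ_v,\frakg^*(1))$ is dual to $\rmH^0(\QQ_v,\frakg)$. For $x\in\rmH^0(\QQ_v,\frakg)$, the pairing of $x$ with $\nu(\Theta\cup s)$ is the Tate pairing of $x\Theta$ with $s$. This is zero, since $x\Theta\in\calL_v^{[p]}$ by Lemma \ref{localprop}. Thus the class of $\nu(\Theta\cup s)$ is locally trivial everywhere.

By Poitou--Tate duality it now suffices to show that an everywhere locally trivial class in $\rmH^1(\QQ,\ad^0\Vb_i)$ is zero. By the Chebotarev theorem, such a class is inflated from the image of $\bar\rho_i$. By Dickson's classification, this image has a normal subgroup $\SL_2(k')$ of index prime to $l$, for a subfield $k'$ of $k$. Finally $\rmH^1(\SL_2(k'),\ad^0)=0$ by \cite[Lemma 2.48]{DDT}. So there is a continuous cochain $m:G_\QQ\to\frakg^*(1)$ with
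\begin{equation}\label{m}
g\,m(h)-m(gh)+m(g)=\nu(\Theta(g),g\,s(h))\qquad(g,h\in G_\QQ).
\end{equation}

\medskip\noindent\emph{Step 2: a commutator.}
The central element $(-1,1,1)$ of $\Gal(L/\QQ)$ acts by $-1$ on $\Vb$. Hence $\rmH^1(L/\QQ,\Vb)=0$, and the restrictions of $\Theta$ and $s$ to $G_L$ are linearly independent homomorphisms. As $\Vb$ is absolutely irreducible, the image of $(\Theta,s):G_L\to\Vb\oplus\Vb$ spans the target over $k$. The $k$-bilinear form
\[
\bigl((a,b),(a',b')\bigr)\longmapsto\langle Ha',b\rangle-\langle Ha,b'\rangle
\]
on $\Vb\oplus\Vb$ is non-zero. So there are $g,h\in G_L$ with
\[
\kappa:=\langle H\Theta(h),s(g)\rangle-\langle H\Theta(g),s(h)\rangle\neq0 .
\]
Put $c=ghg^{-1}h^{-1}$ and $\sigma'=\sigma c$. We have $\Theta(c)=s(c)=0$ and $gh=c\cdot hg$. So \eqref{m} gives
\[
m(c)=m(gh)-m(hg)=\nu(\Theta(h),s(g))-\nu(\Theta(g),s(h)),\qquad m(\sigma')=m(\sigma)+\sigma\,m(c).
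\]
Evaluating at $H$, we get
\begin{equation}\label{differ}
m(\sigma')(H)-m(\sigma)(H)=\kappa\neq0 .
\end{equation}
On the other hand, $c$ is a commutator in $G_L$. So every \emph{cocycle} with values in $\Vb$ or in $\frakg^*(1)$ takes the same value at $\sigma$ and at $\sigma'$.

\medskip\noindent\emph{Step 3: a deformation.}
Let $L_0/\QQ$ be a finite Galois extension containing $L$, through which $\Theta$, $s$ and $m$ factor. Let $S$ consist of $\infty$, the primes dividing $Nlp$ and the primes ramified in $L_0$. Let $L_1$ be the compositum of $L_0$ with the maximal abelian extension of $L$ of exponent $l$ unramified outside $S$. It is finite and Galois over $\QQ$.

Choose distinct primes $q,q'\notin S$, together with decomposition groups, whose Frobenius elements in $\Gal(L_1/\QQ)$ are $\sigma$ and $\sigma'$. Put $Q=\{q,q'\}$. We claim that there is a cocycle $\xi=(\xi_1,\xi_2)$ with values in $\frakg$ such that:
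\begin{itemize}
\item $\xi$ is unramified outside $Q$, and its class is trivial on $G_v$ for all $v\in S$;
\item $\xi(\tau_q)=H$ and $\xi(\tau_{q'})=-H$.
\end{itemize}
Local classes with these residues exist, because $q\equiv q'\equiv1\pmod l$ and Frobenius fixes $H$. The Tate pairing of such a class at $q$ with an unramified class $y$ is
\begin{equation}\label{tame}
\pm\, y(\Frob_q)\bigl(\xi(\tau_q)\bigr),
\end{equation}
with a universal sign, and likewise at $q'$. By Poitou--Tate duality, the only obstruction to the claim is that $y(\Frob_q)(H)-y(\Frob_{q'})(H)$ must vanish for every $y\in\rmH^1(\QQ,\frakg^*(1))$ unramified outside $S$. Such a $y$ factors through $\Gal(L_1/\QQ)$, so this follows from the last sentence of Step 2. The claim is proved.

For $i=1,2$, let $\Vt_i$ be the deformation $(1+t\xi_i)\bar\rho_i$. It is locally constant at the places of $S$, so it defines a homomorphism $R_{i,Q}\to k[t]$. The two characters of $\Delta$ are inverse to each other, by the choice of $H$. Proposition \ref{deform} gives a lift of $\Theta$ to $\Vt$. We represent it by a cocycle $\Theta+t\dot\Theta$, unramified outside $S\cup Q$. The cocycle condition reads $d\dot\Theta=-\xi\cup\Theta$. Together with \eqref{m}, this shows that
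\[
z=\dot\Theta\cup s-\xi\cup m
\]
is a $2$-cocycle with values in $k(1)$.

\medskip\noindent\emph{Step 4: the local invariants of $z$.}
At $v\notin S\cup Q$ the cocycle $z$ is unramified, so its invariant is zero. The invariant at $\infty$ is zero because $l$ is odd.

Let $v\in S$ be finite, and write $\xi=dx$ on $G_v$ with $x\in\frakg$. Then $1+tx$ is a $G_v$-isomorphism from $\Vt$ to $\Vb\oplus t\Vb$. It sends $\Theta+t\dot\Theta$ to $\Theta+ty$, where $y=\dot\Theta+x\Theta$. By Proposition \ref{deform}, the cocycle $y$ has its class in $\calL_v^{[p]}$. On $G_v$ we have
\[
z=y\cup s-d(x\cup m).
\]
As $\calL_v^{[p]}$ is isotropic, the invariant at $v$ is zero.

By \eqref{normal} and Step 2, the cocycles $\Theta$ and $s$ vanish identically on $G_q$ and on $G_{q'}$. On these two groups, therefore, $m$ is an unramified cocycle and $z=-\xi\cup m$. By \eqref{tame} and \eqref{differ}, the invariants at $q$ and $q'$ add up to
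\[
\pm\bigl(m(\sigma)(H)-m(\sigma')(H)\bigr)=\mp\kappa\neq0 .
\]
But the local invariants of a global class in $\rmH^2(\QQ,k(1))$ sum to zero. This contradiction proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{recip} we have $\partial_p\Theta\neq0$. So Proposition \ref{key} gives $\Sel^{[p]}(\Vb)=k\Theta$.

Let $\Lambda$ be the group of global classes that satisfy $\calL_v$ for all $v\neq p$. A class of $\Lambda$ which is trivial at $p$ belongs to $\Sel^{[p]}(\Vb)$. It is then a multiple of $\Theta$ with zero residue, so it is zero. Thus $\Lambda$ embeds in the six-dimensional quadratic space $\rmH^1(\QQ_p,\Vb)$. By Poitou--Tate duality it is a maximal isotropic subspace, and we have
\[
\Lambda\cap\rmH^1_{\ord}=k\Theta,\qquad \Lambda\cap\rmH^1_{\ur}=\Sel(\Vb).
\]
The maximal isotropic subspaces of a split quadratic space of dimension six fall into two families. Two of them lie in the same family exactly when their intersection has odd dimension. So $\Lambda$ and $\rmH^1_{\ord}$ lie in one family, and $\rmH^1_{\ur}$ lies in the other. Hence $\dim\Sel(\Vb)$ is even and at most three. This proves (1).

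As $\Lambda$ is isotropic and contains $\Theta$, we have $W\cdot\loc_p(s)=0$ for every $s\in\Sel(\Vb)$. If the Selmer group has dimension two, its image under $\loc_p$ is therefore the plane orthogonal to $W$. This proves (2).

For (3), note that $\calL_v$ is the inverse image of $\rmH^1_f(\QQ_v,V/T)$ for every $v$, and that $\rmH^0(\QQ,V/T)=0$. Hence $\Sel(\Vb)=\rmH^1_f(\QQ,V/T)[\varpi]$. Let $A$ be the quotient of $\rmH^1_f(\QQ,V/T)$ by its maximal divisible subgroup. Then
\[
\dim_k\Sel(\Vb)=\dim\rmH^1_f(\QQ,V)+\dim_kA[\varpi].
\]
The self-duality of $T$ is alternating and $l$ is odd. So Flach's pairing \cite{Fl} on $A$ is perfect and alternating, and $\dim_kA[\varpi]$ is even. Part (3) now follows from (1). \qed

\subsection{Proof of Corollary \ref{periods}}
Put $D=\epsilon_1\pi_-^*\varphi_1-\pi_+^*\varphi_1$, and write $g=D+\varpi^n\psi$. The function $D$ is non-zero modulo $\varpi$, since $\calG$ is connected and $\varphi_1$ is not constant modulo $\varpi$. So the eigenvalues of $g$ are congruent to those of $f_1$.

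The group $\rmH^1(\calG,\calO)$ is torsion-free and $D$ is a coboundary. Hence the class of $\psi$ is an eigenvector with the eigenvalues of $g$. By Proposition \ref{basis}, its reduction is $a\psi_1$ for some $a\in k$.

For functions $F,F'$ on $X^B$ we have
\[
\sum_e\frac{F(\pi_+e)F'(\pi_-e)}{w_e}=\sum_z\frac{F(z)\,T_pF'(z)}{w_z}=\sum_z\frac{T_pF(z)\,F'(z)}{w_z}.
\]
Apply this to the four terms of $D\omega_1$, and use $\epsilon_1\epsilon_2\epsilon_3=1$. The result is
\[
\sum_e\frac{D(e)\omega_1(e)}{w_e}=2\bigl(\epsilon_2a_p(f_2)-\epsilon_3a_p(f_3)\bigr)I .
\]
Consequently the difference in the statement is $\varpi^n\sum_e\psi(e)\omega_1(e)/w_e$, and
\[
\varpi^{-n}\Bigl(I(g)-2\bigl(\epsilon_2a_p(f_2)-\epsilon_3a_p(f_3)\bigr)I\Bigr)\equiv aW_1\pmod\varpi .
\]
If the left side is a unit, then $W_1\neq0$ and Theorem \ref{main} applies. Finally, $L(f_1\otimes f_2\otimes f_3,2)=0$ implies $I=0$, by the theorem of Harris--Kudla \cite{HK}. \qed

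\end{document}
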